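\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\vp}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\ONC}{\mathcal{ONC}}
\newcommand{\aprod}{\mathop{\leftthreetimes}\nolimits}
\newcommand{\cf}[4]{#1\,{}_{#2}\!\ast_{#3}#4}

\title{A short proof of the associativity of the three-state independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
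We give a short proof of Hasebe's theorem that the $\alpha$-free (indented) product of triplets of unital linear functionals is associative. The product is determined by the words in which each letter is centered by a functional chosen according to the preceding index. Bracketing such a word gives a word of the same kind, and the associative law follows without any calculation. The existence and uniqueness of the product are proved along the way. The same words also give a direct proof of the moment-cumulant formula for $\alpha$-freeness.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Backgrounds}

Free, Boolean and monotone independences \cite{VDN,SW,Mur} each come from an associative product of algebraic probability spaces. For two factors, all three are special cases of the conditionally free (c-free) product \cite{BLS,Fra}. The specialization giving the monotone product treats the two factors differently, however, so the associative law of the c-free product does not pass to it. Hasebe \cite{Has} resolved this with a product for triplets of functionals, called the $\alpha$-free product and earlier the indented product. His main theorem says that this product is associative. The associative laws of the free, Boolean, monotone and antimonotone products, and of their conditional versions, are special cases.

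As noted in \cite{Has}, the $\alpha$-free product fits into a construction with infinitely many states due to Cabanal-Duvillard and Ionescu \cite{CDI}. C\'ebron and Gilliers \cite{CG} found a random matrix model for it. Operadic associative laws for mixtures of independences were established by Jekel and Liu \cite{JL} and by Gilliers and Jekel \cite{GJ}, in the setting of a single state or expectation. For the three-state theorem we know of no proof other than Hasebe's.

\subsection{Preliminaries: the $\alpha$-free product}

Algebras are complex and unital, and a \emph{functional} is a unital linear functional. No positivity is assumed. We write $[n]=\{1,\dots,n\}$.

Let $\cA=\ast_{i\in I}\cA_i$ be the unital free product of algebras $\cA_i$. A \emph{word} is a tuple $(a_1,\dots,a_n)$ with $n\ge1$, $a_k\in\cA_{i_k}$ and $i_k\ne i_{k+1}$. The indices are part of the data. We often use the same name for the product $a_1\cdots a_n$. The only outside fact needed is the standard description of $\cA$ (see \cite[Lecture 6]{NS}): for any vector space decompositions $\cA_i=\C1\oplus\cA_i^0$, multiplication of letters gives an identification
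\begin{equation}\label{eq:free}
\cA=\C1\oplus\bigoplus_{n\ge1}\ \bigoplus_{i_1\ne i_2\ne\cdots\ne i_n}\cA_{i_1}^0\otimes\cdots\otimes\cA_{i_n}^0 .
\end{equation}
By merging neighbors and splitting off scalars, one sees that a product of $m$ elements of $\bigcup_i\cA_i$ involves only summands of length at most $m$.

Now let $I$ be a nonempty toset (totally ordered set), and let each $\cA_i$ carry three functionals $\vp_i,\psi_i,\theta_i$. Throughout, $\chi$ stands for any one of the three symbols $\vp,\psi,\theta$. A position $1<k<n$ of a word is a \emph{peak} if $i_{k-1}<i_k>i_{k+1}$, and a \emph{bottom} if $i_{k-1}>i_k<i_{k+1}$.

\begin{defi}[{\cite[Definition 2.6]{Has}}]\label{def:alpha}
Call a word \emph{$\chi$-admissible} if
\[
\chi_{i_1}(a_1)=0,\qquad \psi_{i_k}(a_k)=0\ \text{ at every peak},\qquad \theta_{i_k}(a_k)=0\ \text{ at every bottom}.
\]
The \emph{$\alpha$-free product} $\aprod_{i\in I}(\cA_i,\vp_i,\psi_i,\theta_i)$ is $(\cA,\vp,\psi,\theta)$, where each $\chi\in\{\vp,\psi,\theta\}$ is the functional on $\cA$ that vanishes on all $\chi$-admissible words.
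\end{defi}

Existence and uniqueness are proved in Proposition \ref{prop:char}. Words of length one show that $\chi$ extends every $\chi_i$. For $I=\{1,2\}$ we write $\leftthreetimes$ as a binary operation. The pair $(\psi,\theta)$ does not depend on the $\vp_i$ and is called the \emph{$\beta\gamma$-free product}.

\subsection{Aims and motivations}

The classical proof that freeness is associative cuts a word into maximal runs of letters from the same subfamily and notes that every run is centered (cf.\ \cite[Section 2.5]{VDN}). The proof in \cite{Has} makes this cut in an admissible word, and there it meets an obstacle. For example, take the indices $(3,2,1,3)$ and the subfamilies $\{1,2\}$ and $\{3\}$. The run $(a_2,a_3)$ need not be $\theta$-admissible, because nothing is assumed about $a_2$. Hasebe overcomes this by finding the first bottom or peak of each run and expanding the letters before it in a telescoping sum. One-element subfamilies and the last run are treated separately.

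Our aim is to remove this step by using a smaller class of words that is stable under cutting. The class itself is not new. It is the mirror image of the class in condition $(\omega)$ of \cite[Proposition 2.12]{Has}, which is used there for existence and for the operator model. Letting the functional depend on a neighboring index is also an idea of Lenczewski's matricial freeness \cite{Len}. What we add is the observation that these words make associativity immediate. No result of \cite{Has} is used in our proofs.

\subsection{Main results}

\begin{thm}\label{thm:main}
Let $f\colon I\to L$ be a nondecreasing surjection of nonempty tosets, and put $I_\ell=f^{-1}(\ell)$. For every family $X_i=(\cA_i,\vp_i,\psi_i,\theta_i)$, $i\in I$, we have
\[
\aprod_{i\in I}X_i=\aprod_{\ell\in L}\Bigl(\aprod_{i\in I_\ell}X_i\Bigr)
\]
under the canonical isomorphism $\ast_{i\in I}\cA_i\simeq\ast_{\ell\in L}(\ast_{i\in I_\ell}\cA_i)$.
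\end{thm}

The case $L=\{1,2\}$ is Hasebe's theorem \cite[Theorem 2.13]{Has}. The two such surjections from $I=\{1,2,3\}$ give
\[
(X_1\leftthreetimes X_2)\leftthreetimes X_3=X_1\leftthreetimes(X_2\leftthreetimes X_3).
\]
Discarding $\vp$ gives the same statements for the $\beta\gamma$-free product.

The whole proof is contained in Subsections \ref{subsec:char} and \ref{subsec:assoc}. Subsection \ref{subsec:cfree} recovers the expression of $\leftthreetimes$ by c-free products. Section \ref{sec:cum}, which is not needed for Theorem \ref{thm:main}, applies the same words to the moment-cumulant formula \cite[Theorem 4.16]{Has}.

\section{The $\alpha$-freeness and its associativity}

\subsection{A characterization of the $\alpha$-free product}\label{subsec:char}

\begin{defi}\label{def:centered}
A word is \emph{$\chi$-centered} if $p_k(a_k)=0$ for all $k\in[n]$, where
\[
p_k=\begin{cases}
\chi_{i_1}&\text{if }k=1,\\
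\psi_{i_k}&\text{if }k\ge2\text{ and }i_{k-1}<i_k,\\
\theta_{i_k}&\text{if }k\ge2\text{ and }i_{k-1}>i_k.
\end{cases}
\]
The linear span in $\cA$ of the $\chi$-centered words is denoted $W^\chi$.
\end{defi}

Every $\chi$-centered word is $\chi$-admissible. Note also that $\chi$ enters only through the condition on the first letter.

\begin{lem}\label{lem:sum}
We have $\cA=\C1\oplus W^\chi$.
\end{lem}

\begin{proof}
Using \eqref{eq:free}, define a linear map $T\colon\cA\to\cA$ by $T1=1$ and
\[
T(x_1\otimes\cdots\otimes x_n)=(x_1-p_1(x_1)1)\cdots(x_n-p_n(x_n)1),\qquad x_k\in\cA_{i_k}^0 .
\]
Since $x\mapsto x-p_k(x)1$ maps $\cA^0_{i_k}$ onto $\ker p_k$, the map $T$ sends the sum of the nonscalar summands of \eqref{eq:free} onto $W^\chi$. The map $\mathrm{id}-T$ kills $1$ and strictly lowers length, so it is locally nilpotent. Hence $T$ is bijective, and applying it to \eqref{eq:free} gives the claim.
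\end{proof}

\begin{prop}\label{prop:char}
The $\alpha$-free product exists and is unique. Its component $\chi$ is the only functional on $\cA$ that vanishes on all $\chi$-centered words.
\end{prop}

\begin{proof}
By Lemma \ref{lem:sum}, exactly one functional vanishes on $W^\chi$. Centered words are admissible, so it remains to show that every $\chi$-admissible word lies in $W^\chi$. We use induction on the length.

Let $k\ge2$ be a position that is neither a peak nor a bottom. Then either $k=n$, or $i_k$ lies strictly between $i_{k-1}$ and $i_{k+1}$. In both cases, deleting $a_k$ leaves a word with the same first letter and no new peak or bottom. This shorter word is $\chi$-admissible, so it lies in $W^\chi$. Therefore replacing $a_k$ by $a_k-p_k(a_k)1$ does not change our word modulo $W^\chi$, and it preserves admissibility. After doing this at each such position in turn, we have a $\chi$-centered word.
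\end{proof}

\subsection{The associativity}\label{subsec:assoc}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $(\cB_\ell,\vp^\ell,\psi^\ell,\theta^\ell)=\aprod_{i\in I_\ell}X_i$, and let $(\vp',\psi',\theta')$ be the functionals of the $\alpha$-free product of these spaces over $L$. By Proposition \ref{prop:char}, it suffices to show that $\chi'$ vanishes on each $\chi$-centered word $a_1\cdots a_n$ of the family $(X_i)_{i\in I}$.

Cut the word into maximal runs on which $f(i_k)$ is constant:
\[
a_1\cdots a_n=b_1\cdots b_s,\qquad b_r\in\cB_{\ell_r},\quad \ell_r\ne\ell_{r+1}.
\]
Within a run, every letter except the first keeps its predecessor and so satisfies the condition of Definition \ref{def:centered}. Only the first letters have to be examined.
\begin{itemize}
\item The run $b_1$ starts with $a_1$. Hence it is $\chi$-centered, and $\chi^{\ell_1}(b_1)=0$.
\item If $\ell_{r-1}<\ell_r$, the first letter $a_k$ of $b_r$ has $i_{k-1}<i_k$. Hence $b_r$ is $\psi$-centered, and $\psi^{\ell_r}(b_r)=0$.
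\item If $\ell_{r-1}>\ell_r$, the first letter $a_k$ of $b_r$ has $i_{k-1}>i_k$. Hence $b_r$ is $\theta$-centered, and $\theta^{\ell_r}(b_r)=0$.
\end{itemize}
Thus $(b_1,\dots,b_s)$ is a $\chi$-centered word of the family indexed by $L$, and so $\chi'(b_1\cdots b_s)=0$.
\end{proof}

\subsection{The relation to the c-free product}\label{subsec:cfree}

Let $\chi_i,\rho_i$ be functionals on $\cA_i$ for $i=1,2$. The c-free product $\cf{\chi_1}{\rho_1}{\rho_2}{\chi_2}$ of \cite{BLS} is the unique functional on $\cA_1\ast\cA_2$ whose value is $\prod_k\chi_{i_k}(a_k)$ on each word with $\rho_{i_k}(a_k)=0$ for all $k$. The next formula, which is \cite[Proposition 2.10]{Has}, is the one through which the other products are obtained as special cases.

\begin{prop}\label{prop:cfree}
The functionals of $X_1\leftthreetimes X_2$ are
\[
\bigl(\cf{\vp_1}{\theta_1}{\psi_2}{\vp_2},\ \ \cf{\psi_1}{\theta_1}{\psi_2}{\psi_2},\ \ \cf{\theta_1}{\theta_1}{\psi_2}{\theta_2}\bigr).
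\]
\end{prop}

\begin{proof}
Take a word whose letters from $\cA_1$ lie in $\ker\theta_1$ and whose letters from $\cA_2$ lie in $\ker\psi_2$. Then $(a_1-\chi_{i_1}(a_1)1)a_2\cdots a_n$ is $\chi$-centered, so $\chi(a_1\cdots a_n)=\chi_{i_1}(a_1)\chi(a_2\cdots a_n)$. Iterating gives $\chi(a_1\cdots a_n)=\prod_k\chi_{i_k}(a_k)$.
\end{proof}

\section{The $\alpha$-free cumulants}\label{sec:cum}

In \cite{Has} the moment-cumulant formula is derived from the theory of spreadability systems \cite{HL}, the c-free cumulants and a computation of highest coefficients. Here we write down a candidate for the mixed moments and test it on centered words, following the method familiar from free cumulants \cite[Lecture 11]{NS}.

\subsection{Ordered noncrossing partitions}

In a noncrossing partition of $[n]$, a block $Q$ \emph{covers} a block $P$ if $P$ lies strictly between two elements of $Q$. A block with no cover is \emph{outer}. Any other block $P$ has a nearest (innermost) cover $C(P)$. Let $\ONC(n)$ be the set of noncrossing partitions of $[n]$ equipped with a total order on the blocks. For a block $P$ of $\pi\in\ONC(n)$, define the symbol
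\[
\chi[P]=\begin{cases}
\chi&\text{if $P$ is outer},\\
\psi&\text{if $C(P)$ precedes $P$},\\
\theta&\text{if $P$ precedes $C(P)$}.
\end{cases}
\]
Weights that compare a block with its nearest cover in this way go back to Lenczewski and Sa{\l}apata \cite{LS}. We write $|\pi|$ for the number of blocks of $\pi$, and $a_P$ for the subtuple of $(a_1,\dots,a_n)$ indexed by $P$.

\subsection{The moment-cumulant formula}

Fix one algebra $\cA$ with functionals $\vp,\psi,\theta$. Let $(\cU,\wt\vp,\wt\psi,\wt\theta)$ be the $\alpha$-free product of copies of it indexed by $\N=\{1,2,\dots\}$. Let $a^{(j)}$ be the $j$-th copy of $a\in\cA$, and put $N.a=a^{(1)}+\cdots+a^{(N)}$. As in \cite{HS,HL,Has}, the \emph{cumulant} $K_n^\chi(a_1,\dots,a_n)$ is the coefficient of $N$ in $\wt\chi((N.a_1)\cdots(N.a_n))$. The proof below shows that this expression is a polynomial in $N$. In \cite{Has}, the cumulants $K^\vp,K^\psi,K^\theta$ are denoted $K^\alpha,K^\beta,K^\gamma$.

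\begin{thm}[{\cite[Theorem 4.16]{Has}}]\label{thm:mc}
For $\chi\in\{\vp,\psi,\theta\}$ and $a_1,\dots,a_n\in\cA$,
\begin{equation}\label{eq:mc}
\chi(a_1\cdots a_n)=\sum_{\pi\in\ONC(n)}\frac1{|\pi|!}\prod_{P\in\pi}K^{\chi[P]}_{|P|}(a_P).
\end{equation}
\end{thm}

\begin{proof}
The one-block partition contributes $K_n^\chi$ to \eqref{eq:mc}, and the other terms involve only lower orders. Hence there are unique multilinear forms $\kappa_n^\chi$ that satisfy \eqref{eq:mc} in place of the $K_n^\chi$. We must show that $\kappa_n^\chi=K_n^\chi$.

\medskip\noindent
{\bf Step 1: a candidate for the mixed moments.}
Let $\cT_j$, $j\in\N$, be copies of the unital tensor algebra over the vector space $\cA$, with generators written $[a,j]$. We call $j$ the color of $[a,j]$. The free product $\cT=\ast_j\cT_j$ is the tensor algebra over $\bigoplus_j\cA$. We can therefore define functionals on $\cT$ by $M^\chi(1)=1$ and
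\begin{equation}\label{eq:M}
M^\chi([a_1,j_1]\cdots[a_n,j_n])=\sum_\pi\int_{D_\pi}\prod_{P\in\pi}\kappa_{|P|}^{\chi[P]}(a_P)\,\mathrm dt .
\end{equation}
Here $\pi$ runs over the noncrossing partitions of $[n]$ in which each block $P$ has a single color $j_P$. The domain is the cube $D_\pi=\prod_{P\in\pi}(j_P-1,j_P)$, and a point $t=(t_P)_{P\in\pi}$ orders the blocks by increasing $t_P$. Ties form a null set.

Let $h\colon\cT\to\cU$ be the unital homomorphism with $h([a,j])=a^{(j)}$. We claim that
\begin{equation}\label{eq:claim}
M^\chi=\wt\chi\circ h .
\end{equation}
On each $\cT_j$ this is the definition of $\kappa$, because every order of the blocks occupies the volume $1/|\pi|!$ in $D_\pi$. Equip $\cT_j$ with the restrictions of $M^\vp,M^\psi,M^\theta$. Then $h$ maps $\chi$-centered words to $\chi$-centered words, so $\wt\chi\circ h$ vanishes on them. By Lemma \ref{lem:sum}, the claim follows once we show that $M^\chi$ also vanishes on them.

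\medskip\noindent
{\bf Step 2: evaluation on centered words.}
Let $u_r\in\cT_{\ell_r}$, $r\in[s]$, be monomials, possibly equal to $1$, with $\ell_r\ne\ell_{r+1}$. In $u_1\cdots u_s$ they occupy consecutive, possibly empty, intervals $U_1,\dots,U_s$ of positions. For a partition $\pi$ in \eqref{eq:M}, call $r$ \emph{linked} if some block meets both $U_r$ and a later interval. The partitions with no linked index contribute $\prod_rM^\chi(u_r)$.

For any other $\pi$, let $r$ be the largest linked index. Let $q$ be the last position of $U_r$ whose block $Q$ extends beyond $U_r$, and let $q'$ be the next element of $Q$. Since $\ell_r\ne\ell_{r+1}$, the position $q'$ lies beyond $U_{r+1}$. In particular $r\le s-2$.

A block that meets $U_{r+1}$ lies between $q$ and $q'$, because $\pi$ is noncrossing. It avoids $U_r$ because of its color, and it avoids later intervals because $r+1$ is not linked. Hence $U_{r+1}$ is a union of blocks. Moreover, $Q$ is the nearest cover of each outer block of $\pi|_{U_{r+1}}$. Indeed, a nearer cover would join a position of $U_r$ after $q$ to a position beyond $U_{r+1}$, contrary to the choice of $q$. So, for almost every $t$, these blocks carry the symbol
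\[
\rho_r=\begin{cases}\psi&\text{if }\ell_r<\ell_{r+1},\\ \theta&\text{if }\ell_r>\ell_{r+1}.\end{cases}
\]
The restriction $\pi|_{U_{r+1}}$ can be replaced by any noncrossing partition of $U_{r+1}$ without changing $r$ or the weights of the other blocks. Summing and integrating over the blocks in $U_{r+1}$ therefore produces the factor $M^{\rho_r}(u_{r+1})$, and we obtain
\begin{equation}\label{eq:split}
M^\chi(u_1\cdots u_s)=\prod_{r=1}^sM^\chi(u_r)+\sum_{r=1}^{s-2}M^{\rho_r}(u_{r+1})\,R_r .
\end{equation}
Here $R_r$ is the total weight of the partitions of the positions outside $U_{r+1}$ whose largest linked index is $r$. It does not depend on $u_{r+1}$, and it extends multilinearly in the other $u$'s. Thus \eqref{eq:split} holds for arbitrary $u_r\in\cT_{\ell_r}$. For a $\chi$-centered word we have $M^\chi(u_1)=0$ and $M^{\rho_r}(u_{r+1})=0$ for all $r$, so every term vanishes. This proves \eqref{eq:claim}.

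\medskip\noindent
{\bf Step 3: summation over the colors.}
Sum \eqref{eq:M} over $(j_1,\dots,j_n)\in[N]^n$. For fixed $\pi$ the cubes $D_\pi$ tile $(0,N)^\pi$ up to a null set, and each order of the blocks occupies the volume $N^{|\pi|}/|\pi|!$. By \eqref{eq:claim},
\[
\wt\chi\bigl((N.a_1)\cdots(N.a_n)\bigr)=\sum_{\pi\in\ONC(n)}\frac{N^{|\pi|}}{|\pi|!}\prod_{P\in\pi}\kappa_{|P|}^{\chi[P]}(a_P).
\]
This is a polynomial in $N$, and its coefficient of $N$ is $\kappa_n^\chi(a_1,\dots,a_n)$. Hence $\kappa_n^\chi=K_n^\chi$.
\end{proof}

\end{document}
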